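# Floer-theoretic invariants of ribbon-moves, and additivity of the μ-invariant of 2-links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogasa proved that ribbon-moves preserve the invariant μ(L) ∈ ℤ/16 of a 2-link L. We construct a sequence of rational functions, defined for all 2-links, that ribbon-moves also preserve. For links bounding a punctured rational homology sphere, the first of them lifts Ogasa's congruence to an equality of integers. The functions distinguish infinitely many 2-knots with the same spin Seifert hypersurface. We also prove that μ(L) is always the sum of the μ-invariants of the components of L, which answers a question of Ogasa.

## 1. Introduction

All manifolds are smooth and oriented. A *ribbon-move* on a 2-link in S⁴ passes a tube, the side ∂D²×I of an embedded D²×I, through a sheet of the link [O1, Definition 1.1]. The invariant μ(L) ∈ ℤ/16 is the Rochlin invariant of a Seifert hypersurface, capped off with balls and given the spin structure induced from S⁴.

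### Previous results

Ogasa [O1] proved that links differing by one ribbon-move have spin diffeomorphic Seifert hypersurfaces. He deduced that ribbon-moves preserve μ. He also proved that μ(K₁∪K₂) = μ(K₁)+μ(K₂) for sublinks of homology boundary links, and asked whether this always holds [O1, Problem 8.3(1)].

He later showed that ribbon-moves of 2-knots preserve the Farber–Levine pairing and ℚ/ℤ-valued η-invariants [O2], as well as certain triple intersections in the infinite cyclic cover [O3]. For the related notion of 0-concordance there are obstructions due to Sunukjian [Su], Dai–Miller [DM] and Joseph [J]. None of these invariants distinguishes two fibred knots whose fibres are the same punctured integral homology sphere.

### New results

Let X_L be the result of surgery on all components of L.

**Theorem A.** *For each 2-link L and each n ≥ 1 there is a rational function R_n(L) of a fractional power of q, defined up to sign, with the following properties.*

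1. *If L and L′ are ribbon-move equivalent, then R_n(L) = ±R_n(L′) for all n.*
2. *Suppose L has a Seifert hypersurface that is a punctured rational homology sphere. Then R₁ = R₁(L) has value ±1 at q = 1, and*
$$\lambda(L):=-4\,R_1'(1)/R_1(1)$$
*is an integer congruent to μ(L) modulo 16. If L is a knot, then λ(L) = −8λ_SW(X_L), where λ_SW is the invariant of Mrowka–Ruberman–Saveliev.*

Thus two ribbon-move equivalent links satisfying the hypothesis of (2) have the same integer λ. No hypothesis is needed on the intermediate links. I do not claim an integer lift for links that fail this hypothesis, although (1) applies to them.

**Corollary B.**

1. *Let τʳJ be the r-twist spin of a classical knot J, oriented as the boundary of its fibre, the punctured r-fold branched cover of J. If that cover is a rational homology sphere, then λ(τʳJ) is the sum of Tristram–Levine signatures $\sum_{j=1}^{r-1}\sigma_J(e^{2\pi ij/r})$. In particular, if τ²J and τ²J′ are ribbon-move equivalent, then σ(J) = σ(J′).*
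2. *If two fibred 2-knots whose closed fibres are integral homology spheres are ribbon-move equivalent, then the closed fibres have isomorphic graded monopole Floer homology over ℚ. In each degree the monodromies have the same characteristic polynomial.*
3. *There are arbitrarily large families of pairwise ribbon-move inequivalent fibred 2-knots with the same integral homology sphere as closed fibre.*
4. *There are infinitely many pairwise ribbon-move inequivalent 2-knots with the same spin Seifert hypersurface, a punctured 3-torus.*

In (1), the μ-invariant gives only σ(J) ≡ σ(J′) mod 16.

**Theorem C.** *Every 2-link L = K₁∪…∪K_m satisfies μ(L) = μ(K₁)+…+μ(K_m). More generally, let X be a closed connected spin 4-manifold with H₂(X;ℤ) = 0. Then the Rochlin invariant of a dual hypersurface defines a homomorphism H¹(X;ℤ) → ℤ/16.*

The idea of taking the Floer Lefschetz number of a homology S¹×S³ cut along a rational homology sphere is due to Frøyshov [F]. Levine and Ruberman [LR] studied Floer invariants of arbitrary cross-sections. The new point in Theorem A is that a ribbon-move multiplies the *graded* Lefschetz series and the Alexander polynomial by the same factor. The proof of Theorem C, in §§7–8, uses no Floer theory.

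## 2. Topological preliminaries

Call a closed connected 4-manifold X *admissible* if H₂(X;ℤ) = 0. Then H₁(X) ≅ ℤᵐ for some m, H²(X) = 0, χ(X) = 2−2m, and X is spin. Surgery on a loop representing a primitive class of H₁(X) gives another admissible manifold, as one sees from H₁ and χ.

The manifold X_L is admissible. Let φ_L ∈ H¹(X_L) be the class dual to a capped-off Seifert hypersurface. It takes the value 1 on each meridian.

**Lemma 2.1.** *Let X be admissible, let π₁X → ℤʳ be any homomorphism, and let Λ be ℚ[ℤʳ] or ℂ[ℤʳ]. Then H₂(X;Λ) is Λ-torsion. Hence the Λ-valued intersection form vanishes.*

*Proof.* The ranks of the cellular boundary matrices can only drop under augmentation. So the rank of H₂(X;Λ) is at most b₂(X) = 0. ∎

A *cross-section* for a primitive class φ ∈ H¹(X;ℤ) is a connected hypersurface dual to φ.

**Lemma 2.2.** *Any finite set of disjoint embedded loops on which φ vanishes lies in a cross-section.*

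*Proof.* Represent φ by a map to ℝ/ℤ that equals a coordinate of D³ on a small neighbourhood S¹×D³ of each loop and has 0 as a regular value. Its zero set contains the loops.

Whenever two components of this hypersurface face the same complementary region from the same side, tube them together away from the loops. When this process stops, the dual directed graph is a path or a cycle. Since φ is primitive, it is a cycle of length one. ∎

**Lemma 2.3.** *Suppose L and L′ differ by a ribbon-move. There is a 2-link L⁺ such that each of (X_L, φ_L) and (X_{L′}, φ_{L′}) is obtained from (X_{L⁺}, φ_{L⁺}) by surgery on a loop representing a primitive element of ker φ_{L⁺}.*

*Proof.* Replace the tube ∂D²×I by the discs D²×∂I. This splits one sphere into two spheres K_a and K_b, and produces the same link L⁺ from L and from L′.

The manifold X_{L⁺} is the boundary of B⁵ with 3-handles attached along L⁺. Slide the handle on K_a over the handle on K_b along the tube of L. The attaching spheres other than K_b now form L. So X_{L⁺} arises from X_L by surgery on one sphere. Dually, X_L arises from X_{L⁺} by surgery on the belt circle of the handle on K_b.

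The slide changes the class of this belt circle from the meridian m_b to m_b−m_a, and leaves the classes of the other belt circles unchanged. This proves the claim for L. The same argument applies to L′. ∎

## 3. Floer homology and surgery on a loop

For a closed connected 3-manifold Y, put
$$T(Y)=\bigoplus_{\mathfrak s\ \mathrm{torsion}}\check{HM}(Y,\mathfrak s;\mathbb Q).$$
We use the following published facts. The first two are from [KM, §§3, 22–26, 28].

**(F1)** T(Y) has a canonical parity and a ℚ-grading. Each degree is finite-dimensional. The degrees are bounded below and lie in finitely many cosets of ℤ. There is an even operator U of degree −2 that is an isomorphism in all large degrees, so T(Y) is an Artinian ℚ[U]-module. There is also an action ξ ↦ A_ξ of Λ\*H₁(Y;ℚ) commuting with U. For x ∈ H₁, the operator A_x is odd of degree −1.

**(F2)** A connected cobordism W from Y₀ to Y₁ induces a U-equivariant map $\check{HM}(W)$, which is a sum over spinᶜ structures. We ignore homology orientations, so these maps are defined and functorial up to an overall sign. The map has the parity of
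$$\iota(W)=\tfrac12\big(\chi(W)+\sigma(W)+b_1(Y_1)-b_1(Y_0)\big).$$
We normalize the ℚ-grading, by a shift depending only on b₁, so that a spinᶜ structure that is torsion on both ends contributes in degree (c₁²−2χ−3σ)/4. If x ∈ H₁(Y₀;ℚ) and y ∈ H₁(Y₁;ℚ) are homologous in W, then
$$\check{HM}(W)A_x=\kappa^{\iota(W)}A_y\check{HM}(W).$$
Here κ = ±1 depends only on sign conventions, and it will cancel.

**(F3)** Let c be the circle factor in Y#(S¹×S²). On T(Y#(S¹×S²)) we have ker A_c = im A_c, and this ℚ[U]-module is isomorphic to T(Y). This is [OS1, Proposition 6.4], transferred by the isomorphism of [KLT], which respects the actions of U and H₁.

Call a cobordism *null* if its rational intersection form is zero. A cobordism embedded in a null cobordism or in an admissible manifold is null.

For null W, the map H²(W,∂W;ℚ) → H²(W;ℚ) vanishes. So a spinᶜ structure that is torsion on ∂W is torsion on W. Let T(W): T(Y₀) → T(Y₁) be the torsion-to-torsion block of $\check{HM}(W)$. Then T(W) is homogeneous of degree −χ(W)/2, and
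$$T(W_2\circ W_1)=\pm T(W_2)T(W_1)\qquad\text{if }W_2\circ W_1\text{ is null.}$$
Indeed, a spinᶜ structure on the composite that is torsion on both ends is also torsion in the middle.

The next lemma is a version of the loop-surgery formulas proved for Heegaard Floer and instanton homology in [DLVW].

**Lemma 3.1.** *There is an even automorphism f of T(Y) of degree 0 such that fA_x = −κA_x f for all x ∈ H₁(Y;ℚ), and such that the following holds. If C_γ is obtained from Y×I by surgery on a framed loop γ, and C_γ is null, then*
$$T(C_\gamma)=\pm A_\gamma f^{-1}.$$

*Proof.* Consider the cobordisms
$$P=(Y\times I)\,\natural\,(S^1\times D^3),\qquad Q=(Y\times I)\,\natural\,(D^2\times S^2)$$
from Y to Y′ = Y#(S¹×S²). Let P† be the 2-handle cobordism along c, and let Q† be the 3-handle cobordism along the sphere factor. Both P†∘P and Q†∘Q are products.

The class c vanishes in Q and in P†. Hence A_cT(Q) = 0 and T(P†)A_c = 0. It follows that T(Q) injects T(Y) into ker A_c, and that T(P) injects T(Y) into T(Y′)/im A_c.

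By (F3), both targets are isomorphic to T(Y). An injective endomorphism of an Artinian module is onto, so both injections are isomorphisms. Therefore
$$f=T(Q)^{-1}A_cT(P)$$
is an automorphism. We have χ(P) = −1, χ(Q) = 1, ι(P) = 0 and ι(Q) = 1. So f is even of degree 0, and (F2) gives fA_x = −κA_x f.

In Y×I, take a regular neighbourhood of the union of Y×0, the loop γ, and an arc joining them. The framing identifies this neighbourhood with P. Let V be its complement, so that Y×I = V∘P and C_γ = V∘Q. In V, the class c is homologous to the class of γ in Y×1. Hence
$$T(C_\gamma)f=\pm T(V)A_cT(P)=\pm A_\gamma T(V)T(P)=\pm A_\gamma.\qquad∎$$

## 4. The invariants of a homology S¹×S³

Let X be admissible with H¹(X) = ℤφ, and let Y be a cross-section. Cutting along Y gives a null cobordism W from Y to Y with χ(W) = 0. Thus F = T(W) is even of degree 0.

Let ε be the parity operator on T(Y). For an operator B of degree 0, write $\operatorname{tr}_qB=\sum_d q^d\operatorname{tr}(B|T_d(Y))$. Set
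$$Z_n=\operatorname{tr}_q(\varepsilon F^n).$$
Since F commutes with U, the series (1−q²)Z_n is a finite sum.

Let j₀ and j₁ be the maps on rational homology induced by the incoming and outgoing inclusions Y → W. By Mayer–Vietoris, j₁−j₀ is an isomorphism on H₁ and H₂, while j₀ = j₁ is an isomorphism on H₀ and H₃. For p = 1, 2 let M_p = (j₁−j₀)⁻¹j₁, acting on H_p(Y;ℚ), and write M = M₁. Define
$$\Delta_n=\det\big(q^{1/2}M^n-q^{-1/2}(M-1)^n\big),\qquad R_n(X,\varphi)=\pm\frac{(1-q^2)Z_n}{\Delta_n}.$$
Factoring Δ_n over the eigenvalues of M shows that it is nonzero.

**Proposition 4.1.** *Up to sign, R_n(X,φ) is independent of Y.*

*Proof.* A lift of Y divides the infinite cyclic cover X̃ into halves X₋ and X₊. Let t be the positive deck transformation. We first show that
$$q^{\chi(X_-)/2}\Delta_n\ \text{ is independent of }Y\text{ up to sign,}\tag{1}$$
where χ(X₋) is computed from rational homology.

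For u ∈ H_p(Y) we have j₀M_pu = j₁(M_p−1)u. The kernels of H₁(∂W) → H₁(W) and H₂(∂W) → H₂(W) annihilate each other under intersection. Hence
$$M_1u\cdot M_2v=(M_1-1)u\cdot(M_2-1)v$$
for all u ∈ H₁(Y) and v ∈ H₂(Y). This says that M₂ is the adjoint of 1−M.

Let b = b₁(Y), and let k₀ and k₁ be the algebraic multiplicities of 0 and 1 as eigenvalues of M. By Mayer–Vietoris, H_p(X₋) is the cokernel of the injective map
$$j_0-t^{-1}j_1:H_p(Y)[t^{-1}]\to H_p(W)[t^{-1}].$$
Its dimension is the degree of the determinant in t⁻¹. For p = 0, 1, 2, 3 this gives 1, b−k₀, b−k₁, 1. So χ(X₋) = k₀−k₁.

The eigenvalues 0 and 1 contribute the factor $\pm q^{(k_1-k_0)/2}$ to Δ_n. The other eigenvalues m are determined, with multiplicity, by the nonzero roots (m−1)/m of the Alexander polynomial det(tj₁−j₀) of H₁(X̃;ℚ). This proves (1).

Now let Y′ be another cross-section, with operator F′. Choose a lift of Y′ lying strictly between Y and tᵏY, for some large k. Let V be the region from Y to Y′, and let V′ be the region from Y′ to tᵏY. All compact regions of X̃ are null by Lemma 2.1. Therefore
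$$T(V')T(V)=\pm F^k,\qquad T(V)T(V')=\pm F'^k,\qquad T(V)F=\pm F'T(V).$$

So T(V) identifies the eventual images of F and F′, degree by degree, and conjugates F to ±F′ there. It has a fixed parity and has degree −χ(V)/2. Hence
$$Z_n(Y')=\pm q^{-\chi(V)/2}Z_n(Y).$$
Since χ(X₋∪V) = χ(X₋)+χ(V), statement (1) shows that Δ_n changes by the same factor. ∎

## 5. Changing the surgery loop

**Proposition 5.1.** *Let X⁺ be admissible with b₁(X⁺) = 2, and let φ ∈ H¹(X⁺) be primitive. Let γ and γ′ be framed loops, each generating ker φ ⊂ H₁(X⁺). Then the surgered manifolds satisfy R_n(X_γ,φ) = ±R_n(X_{γ′},φ).*

*Proof.* Make the loops disjoint, and choose a cross-section Y of X⁺ containing both. Let W⁺ be X⁺ cut along Y, so that χ(W⁺) = −2 and ι(W⁺) = −1. After pushing γ into a collar, we see that X_γ cut along Y is W⁺∘C_γ. The same holds for γ′.

Put H = H₁(Y;ℚ), and let j₀, j₁: H → H₁(W⁺;ℚ) be the inclusion maps. Let 𝕂 be the field of Puiseux series in q over the algebraic numbers.

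*Step 1: the denominators.* The map j₁−j₀ is injective. Its cokernel is one-dimensional and is spanned by j₀γ = ±j₀γ′. In fixed bases, put
$$D_\gamma(u)=\det(uj_1-j_0\mid j_0\gamma).$$
Then D_γ(1) = ±D_{γ′}(1) ≠ 0.

We have H₁(W⁺∘C_γ;ℚ) = H₁(W⁺;ℚ)/⟨j₀γ⟩. So the matrix M of X_γ satisfies det(uM−(M−1)) = D_γ(u)/D_γ(1). Taking the product over the n solutions u ∈ 𝕂 of uⁿ = q gives
$$\frac{\Delta_n(X_{\gamma'})}{\Delta_n(X_\gamma)}=\pm\prod_{u^n=q}r(u),\qquad r(u):=\frac{D_{\gamma'}(u)}{D_\gamma(u)}.\tag{2}$$

By Cramer's rule, j₀γ′ = r(u)j₀γ + (uj₁−j₀)z for some z ∈ H⊗𝕂. Put x = γ′−r(u)γ+z and y = uz. Then
$$\gamma'-r(u)\gamma=x-u^{-1}y,\qquad j_0x=j_1y.\tag{3}$$

*Step 2: a multilinear trace.* Let G = T(W⁺)f⁻¹ε, with f as in Lemma 3.1. This operator is odd of degree 1. Moving A_x past ε, f⁻¹ and T(W⁺) produces the signs −1, −κ and κ. Hence
$$GA_x=A_yG\qquad\text{whenever }j_0x=j_1y.\tag{4}$$
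By Lemma 3.1, the operator F of X_γ is ±GA_γε. Since GA_γ is even,
$$Z_n(X_\gamma)=\pm\operatorname{tr}_q\big(\varepsilon^{n+1}(GA_\gamma)^n\big).\tag{5}$$

Let E be the direct sum of n copies of H⊗𝕂, and let a superscript (k) indicate the k-th copy. Define a 𝕂-linear map Φ: ΛⁿE → 𝕂 by
$$\Phi\big(\xi_1^{(1)}\wedge\dots\wedge\xi_n^{(n)}\big)=\operatorname{tr}_q\big(\varepsilon^{n+1}GA_{\xi_1}\cdots GA_{\xi_n}\big),$$
where the ξ_k ∈ Λ\*H are homogeneous of total degree n.

Suppose j₀x = j₁y. We claim that Φ(e∧η) = 0 for all η ∈ Λⁿ⁻¹E whenever e is one of
$$x^{(k)}-y^{(k-1)}\quad(2\le k\le n),\qquad x^{(1)}-q^{-1}y^{(n)}.\tag{6}$$
By linearity we may take x and y rational and $\eta=\xi_1^{(1)}\wedge\dots\wedge\xi_n^{(n)}$. For k ≥ 2 the claim is then immediate from (4).

For the last element, put $B=GA_{\xi_1}\cdots GA_{\xi_n}$, which has degree 1. Using (4) and cyclicity of the trace in each degree, we get
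$$\begin{aligned}\Phi(x^{(1)}\wedge\eta)&=\operatorname{tr}_q(\varepsilon^{n+1}A_yB)=(-1)^{n+1}q^{-1}\operatorname{tr}_q(\varepsilon^{n+1}BA_y)\\&=(-1)^{n+1}q^{-1}\Phi(\eta\wedge y^{(n)})=q^{-1}\Phi(y^{(n)}\wedge\eta).\end{aligned}$$
This proves the claim. So Φ descends to Λⁿ(E/E₀), where E₀ is the span of the elements (6).

*Step 3: comparison.* For v ∈ H⊗𝕂 and uⁿ = q, put $v[u]=\sum_{k=1}^n u^{-k}v^{(k)}$. Then
$$(x-u^{-1}y)[u]=u^{-1}\big(x^{(1)}-q^{-1}y^{(n)}\big)+\sum_{k=2}^nu^{-k}\big(x^{(k)}-y^{(k-1)}\big).$$
So (3) gives γ′[u] ≡ r(u)γ[u] modulo E₀.

The wedge of the n vectors v[u] equals v⁽¹⁾∧…∧v⁽ⁿ⁾ times a nonzero Vandermonde factor that does not depend on v. Therefore
$$\Phi\big(\gamma'^{(1)}\wedge\dots\wedge\gamma'^{(n)}\big)=\Big(\prod_{u^n=q}r(u)\Big)\,\Phi\big(\gamma^{(1)}\wedge\dots\wedge\gamma^{(n)}\big).$$
By (5) and (2), Z_n and Δ_n change by the same factor up to sign. ∎

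## 6. Proofs of Theorem A and Corollary B

Let X be admissible with b₁(X) = m, and let φ be primitive. Choose disjoint framed loops representing a basis of ker φ ≅ ℤᵐ⁻¹. Surgery on them gives a homology S¹×S³, which we call X°. Define R_n(X,φ) = R_n(X°,φ).

Apply Proposition 5.1 after surgery on all but one of the loops. It shows that the remaining loop may be replaced by any framed loop whose class is the same up to sign, modulo the classes of the others. Elementary operations connect any two bases, so R_n(X,φ) is independent of all choices up to sign. Put
$$R_n(L)=R_n(X_L,\varphi_L).$$

**Proof of Theorem A(1).** A primitive element of ker φ extends to a basis. So surgery on a loop representing it does not change R_n. Now apply Lemma 2.3. ∎

**Proof of Theorem A(2).** Let Y ⊂ X_L be the capped-off Seifert hypersurface. Since H₁(X_L∖Y) maps onto ker φ_L, we may choose the surgery loops disjoint from Y. Then Y is a cross-section of X°, and Δ₁ = 1.

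Every class in H¹(X_L;ℤ/2) lifts to an integral class and so vanishes on Y. Hence S⁴, X_L and X° all induce the same spin structure 𝔰 on Y.

Let W be X° cut along Y. Since H²(X°) = 0, the difference of the two restriction maps H²(W) → H²(Y) is injective. So only the spinᶜ structure coming from the spin structure contributes to the trace.

The image of $\overline{HM}(Y,\mathfrak s)$ in $\check{HM}(Y,\mathfrak s)$ is an even tower. It has one generator in each degree −2h+2i for i ≥ 0, where h is the Frøyshov invariant. With the canonical homology orientation, W acts on it as the identity [KM, §39.1]. The quotient is the finite-dimensional space HM^red(Y,𝔰). Thus
$$\pm R_1=q^{-2h}+(1-q^2)\operatorname{tr}_q\big(\varepsilon W_*\mid HM^{\rm red}(Y,\mathfrak s)\big).$$
It follows that R₁(1) = ±1 and λ(L) = 8(h + Lef W_\*), where Lef is the Lefschetz number on HM^red.

The splitting theorem [LRS1, Theorem A] states that λ_SW(X°) + h = −Lef W_\*. So λ(L) = −8λ_SW(X°).

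Let Z be a spin 4-manifold bounded by (Y,𝔰). By definition, λ_SW(X°) = #ℳ − ind D⁺ − σ(Z)/8, where #ℳ counts monopoles and ind D⁺ is an end-periodic Dirac index. The Rochlin congruence of [MRS, Theorem A] says that the integer #ℳ − ind D⁺ is even. Hence λ(L) is an integer, and λ(L) ≡ σ(Z) ≡ μ(L) mod 16. ∎

**Proof of Corollary B.**

(1) By [Z], surgery on τʳJ gives the mapping torus of the covering translation of the r-fold branched cover. By [LRS2, Theorem B], −8λ_SW of this mapping torus is the stated sum of signatures. Double branched covers of knots are always rational homology spheres.

(2) For a fibred knot, F is the automorphism induced by the monodromy. For an integral homology sphere Y, parity agrees with degree modulo 2. So
$$\pm R_n=(1-q^2)\sum_d(-q)^d\operatorname{tr}\big(F^n\mid T_d(Y)\big).$$
The right side equals 1 at q = 1, which fixes the sign. Thus the R_n determine the traces of all positive powers of F in each degree. Since F is invertible, they determine its characteristic polynomial and the dimension.

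(3) The oriented Brieskorn sphere Σ(2,3,7) is the double branched cover of the torus knot T(3,7), which has signature −8. It is also the double branched cover of a Montesinos knot of signature $8\bar\mu(\Sigma(2,3,7))=8$, where $\bar\mu$ is the Neumann–Siebenmann invariant [Sa, Chapter 7].

For 0 ≤ i ≤ N, let J_i be the connected sum of i copies of the Montesinos knot and N−i copies of T(3,7). Each τ²J_i has closed fibre the connected sum of N copies of Σ(2,3,7). By (1), λ(τ²J_i) = 16i−8N, and these values are distinct.

(4) For each m ≥ 0 there is a Cappell–Shaneson knot K_m in the standard S⁴ [AR, A]. It is fibred with closed fibre T³, and its monodromy has characteristic polynomial
$$x^3-(m+2)x^2+(m+1)x-1.$$
This cubic is irreducible, and its roots are algebraic units that are not roots of unity. So every nonzero power of the monodromy has irreducible characteristic polynomial.

Put B_m = j₁⁻¹j₀, which is the monodromy on H₁(T³) or its inverse. Then Δ_n is a nonzero constant times $q^{-3/2}\det(q-B_m^n)$.

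By [OS2, §8] and [KLT], T(T³) consists of three towers starting in some degree d and three starting in degree d+1. Hence
$$R_n(K_m)=q^{d+3/2}\,\frac{\alpha_n+\beta_nq}{\det(q-B_m^n)},\qquad\alpha_n,\beta_n\in\mathbb Q.$$
Here α_n is a nonzero multiple of the trace of Fⁿ on the three-dimensional space T_d(T³). Since F is invertible, α_n ≠ 0 for some n ≤ 3.

For that n the fraction is reduced, so R_n(K_m) determines the eigenvalues of B_mⁿ. Consequently only finitely many K_{m′} are ribbon-move equivalent to a given K_m. Since T³ has only finitely many spin structures, (4) follows. ∎

## 7. Twisted signatures of hypersurfaces

For the rest of the paper X is admissible and π = π₁X. Since H₁(π) is free abelian and H₂(π) = 0, Stallings' theorem [St] gives a map from a finitely generated free group to π that induces isomorphisms on all lower central quotients π/π_k.

Fix a, b ∈ H¹(X;ℤ). Let π act on Λ = ℂ[s^{±1},t^{±1}] by $g\mapsto s^{b(g)}t^{a(g)}$.

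**Lemma 7.1.** *H₁(X;Λ) has no nonzero Λ-submodule of finite dimension over ℂ.*

*Proof.* Otherwise it contains Λ/𝔪 for some maximal ideal 𝔪. Let B be the 𝔪-adic completion of Λ, a regular local ring of dimension 2. By flatness, H₁(X;B) contains the residue field of B.

Let 𝒜 be the completion of ℂ[π] at its augmentation ideal. By Stallings' theorem, 𝒜 is a ring of formal power series in noncommuting variables. Such a ring is a semifir [C, §2.9], so finitely generated submodules of free 𝒜-modules are free.

Write the representation π → Bˣ as ψ₀ψ₁, where ψ₀ takes values in ℂˣ and ψ₁ takes values in 1+𝔪B. Then ψ₁ extends to a ring map 𝒜 → B. Let π act on 𝒜 through g ↦ ψ₀(g)g. The cellular complex C_\*(X;B) is then obtained from C_\*(X;𝒜) by extension of scalars.

Over 𝒜 the image of ∂₂ is free. So C₂ = C′⊕C″ with C″ = ker ∂₂ ⊃ im ∂₃. Over B, the map ∂₂ still kills C″_B, and ∂₃ still lands in C″_B. Therefore the kernel of ∂₂ on C′_B embeds in H₂(X;B). This kernel is torsion-free, while H₂(X;B) is torsion by Lemma 2.1. So the kernel is zero.

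Thus coker ∂₂ has projective dimension at most 1 over B. By the Auslander–Buchsbaum formula it does not contain the residue field. But it contains H₁(X;B), a contradiction. ∎

Let Y be a closed hypersurface dual to a, not necessarily connected. Since Ω₃(S¹) = 0, there is a compact 4-manifold Z with ∂Z = Y over which b|_Y extends. By surgery we may assume that Z is connected and that the extension is an isomorphism π₁Z → ℤ. For ω ∈ S¹, let σ_ω(Z) be the signature twisted by s ↦ ω.

**Proposition 7.2.** *σ_ω(Z) = σ(Z) for all but finitely many ω.*

*Proof.* Fix ω ∈ S¹, and let 𝒪 be the localization of ℂ[s^{±1}] at s = ω. It is a discrete valuation ring, with the involution that conjugates coefficients and inverts s. The uniformizer τ = i(s−ω)/(s+ω) is self-conjugate and changes sign at ω along the circle.

Let 𝒯 be the torsion submodule of H₁(Y;𝒪). It carries a nonsingular hermitian linking form ℓ with values in 𝒟 = ℂ(s)/𝒪.

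Let X̃ = X₋ ∪_Y X₊ be the infinite cyclic cover defined by a. Then H_\*(X̃;𝒪) is a localization of H_\*(X;Λ). By Lemma 2.1, the intersection form on H₂(X̃;𝒪) vanishes. By Lemma 7.1,

(∗) H₁(X̃;𝒪) has no nonzero t-invariant 𝒪-submodule of finite dimension over ℂ.

Let N, N₊ and N₋ be the kernels of the maps from 𝒯 to the first 𝒪-homology of X̃, X₊ and X₋ respectively.

*Claim 1: N₊ and N₋ are isotropic.* Let x, y ∈ N_±, both killed by τᵏ. Each bounds a chain in X_±. Multiply these two chains by τᵏ and close them up by chains in Y. Up to sign, ℓ(x,y) is τ⁻²ᵏ times the intersection number of the resulting cycles, modulo 𝒪. That intersection number is zero.

*Claim 2: N₊ = N₊^⊥.* Let β be the Bockstein of 0 → 𝒪 → ℂ(s) → 𝒟 → 0. For a 𝒟-valued cohomology class u of degree one, let u^♯ ∈ 𝒯 be the Poincaré dual of β(u|_Y). Linking with u^♯ is evaluation of u, up to sign. Since 𝒟 is an injective 𝒪-module,
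$$N^\perp=\{u^\sharp:u\in H^1(\tilde X;\mathcal D)\},\qquad N_+^\perp=\{u^\sharp:u\in H^1(X_+;\mathcal D)\}.$$

The image of N^⊥ in H₁(X̃;𝒪) therefore consists of the classes βu∩[Y]. It is finite-dimensional, and it is t-invariant because [Y] ∈ H₃(X̃) is. By (∗) it is zero. So N^⊥ ⊂ N, and N^⊥ is isotropic.

Now let u, v ∈ H¹(X₊;𝒟). The value ℓ(u^♯,v^♯) is, up to sign and conjugation, ⟨u∪βv,[Y]⟩. It can therefore be computed on the homologous hypersurface tᵏY ⊂ X₊. For large k, the finitely generated module tᵏN already dies in X₊. Then u and v vanish on tᵏN, so their duals in tᵏY lie in the isotropic module (tᵏN)^⊥. Thus ℓ(u^♯,v^♯) = 0.

So N₊^⊥ is isotropic. Together with Claim 1, this proves Claim 2.

*Claim 3: if ω = 1, then 𝒯 = N₊⊕N₋.* In this case 𝒪/τ is the trivial coefficient system ℂ, and H₂(X̃;ℂ) is finite-dimensional by Lemma 2.1. Put ℋ = H₂(X̃;𝒪). There is an exact sequence
$$0\to\mathcal H/\tau\mathcal H\to H_2(\tilde X;\mathbb C)\to\ker\big(\tau\mid H_1(\tilde X;\mathcal O)\big)\to0.$$
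By (∗) the last term vanishes, so H₁(X̃;𝒪) is 𝒪-torsion-free.

The sequence also shows that each ℋ/τᵏℋ is finite-dimensional. So it is generated by classes supported in one compact set. After translating by a power of t, it is generated by classes from X₊.

Let x ∈ 𝒯 with τᵏx = 0. Since x dies in X̃, we have x = ∂z for some
$$z=(z_+,z_-)\in H_2(\tilde X,Y;\mathcal O)=H_2(X_+,Y;\mathcal O)\oplus H_2(X_-,Y;\mathcal O).$$
The class τᵏz comes from some w ∈ ℋ. Write w = w₊+τᵏw′ with w₊ coming from X₊, and subtract the image of w′ from z. Then τᵏz₋ = 0.

So ∂z₋ is torsion and lies in N₋. Hence ∂z₊ = x−∂z₋ is torsion and lies in N₊. Finally, N₊∩N₋ is orthogonal to N₊+N₋ = 𝒯, so it is zero. This proves Claim 3.

*Conclusion.* Since H₁(Z;ℂ[s^{±1}]) = 0, universal coefficients show that one hermitian matrix over ℂ[s^{±1}], the intersection matrix of Z, computes σ_ω(Z) for every ω, including ω = 1. The same matrix presents the linking form of Y.

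Over 𝒪, diagonalize its nondegenerate part with entries $u_i\tau^{k_i}$, where the u_i are self-conjugate units. Put
$$\nu_k=\sum_{k_i=k}\operatorname{sign}u_i(\omega).$$
Then σ_ω(Z) = ν₀, and the two one-sided limits of the signature function at ω are Σν_k and Σ(−1)ᵏν_k.

We use the standard interpretation of these numbers (compare [L]). The sum of the ν_k over odd k is, up to sign, the Witt class of ℓ. It vanishes by Claim 2. So the two one-sided limits agree at every ω.

For k ≥ 1, the diagonal form shows that ±ν_k is the signature of the hermitian form τᵏℓ mod τ on ker(τᵏ|𝒯). At ω = 1, Claim 3 writes this space as a sum of two isotropic subspaces, so ν_k = 0. Hence both limits at 1 equal σ(Z).

The signature function is locally constant off a finite set, so the proposition follows. ∎

## 8. Proof of Theorem C

Since X is spin and σ(X) = 0, it has a stable framing inducing the given spin structure. Every closed cooriented hypersurface Y inherits a stable framing. For a compact 4-manifold Z with boundary Y, let p₁(Z,Y) be the relative Pontryagin number. The *Hirzebruch defect*
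$$\delta(Y)=p_1(Z,Y)-3\sigma(Z)$$
is independent of Z by the signature theorem; see [KiM].

If Z is spin with spin boundary Y, Rochlin's theorem shows that p(Y) = p₁(Z,Y) mod 48 depends only on the framed bordism class of Y. It is additive in that class, and
$$3\mu(Y)\equiv p(Y)-\delta(Y)\pmod{48}.\tag{7}$$
We show that both terms on the right are additive functions of the class dual to Y.

The first argument follows the idea of Orr's proof that the Sato–Levine invariant of higher-dimensional spherical links vanishes [Or].

**Lemma 8.1.** *The framed bordism class of a hypersurface dual to a is an additive function of a ∈ H¹(X;ℤ).*

*Proof.* By the Pontryagin–Thom construction, this bordism class depends additively on the stable cohomotopy class of the map f_a: X → S¹ representing a.

In the stable cohomotopy group π¹_s(T²), let θ be the class of the addition map minus the classes of the two projections. It vanishes on the 1-skeleton. We must show that (f_a,f_b)\*θ = 0.

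The map (f_a,f_b) factors through the tower of nilmanifolds K(π/π_k,1). A finitely generated torsion-free nilpotent group has the same mod p cohomology as its pro-p completion, and a free pro-p group has cohomological dimension at most one [Se, I.2.6 and I.4.2]. With Stallings' theorem, this gives
$$\varinjlim_kH^i(\pi/\pi_k;\mathbb Z/p)=0\qquad(i\ge2)$$
for every prime p. The same then holds for all finite constant coefficients.

The obstruction to raising the skeletal filtration of θ from i to i+1 is represented in $H^i(\,\cdot\,;\pi^s_{i-1})$. This coefficient group is finite for i ≥ 2. Moving up the tower, we kill the obstructions for i = 2, 3, 4 in turn. So θ vanishes on the 4-skeleton of some K(π/π_k,1), and hence on X. ∎

**Lemma 8.2.** *In any closed stably framed 4-manifold with b₂ = 0, the number δ(Y) depends only on the class dual to Y.*

*Proof.* Write Y as a regular level of a map to S¹. Two regular levels of this map cobound a region of signature zero over which the framing extends. So they have the same defect. This common value is unchanged by small perturbations of the map, and is therefore a homotopy invariant. ∎

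**Lemma 8.3.** *On X we have δ(a+b) = δ(a)+δ(b).*

*Proof.* Choose g = (f_a,f_b): X → T² so that 0 is a regular value of g, f_a, f_b and f_a+f_b. Let S be the surface g⁻¹(0).

For n a power of 2, let X_n → X be the pullback along g of the covering T² → T² given by multiplication by n. Give X_n the pulled-back framing. The group ring 𝔽₂[(ℤ/n)²] is an iterated extension of trivial modules, and H₂(X;𝔽₂) = 0. So b₂(X_n) = 0, and Lemma 8.2 applies to X_n.

Let (f′_a,f′_b): X_n → T² be the map covering g. Let a′ and b′ be the classes of its components, and let Y′_a and Y′_b be their zero sets. We estimate
$$e_n=\delta(a'+b')-\delta(a')-\delta(b')$$
in two ways.

First, Y′_a is the n-fold cyclic cover of Y = f_a⁻¹(0) defined by b. It bounds the corresponding cover of the manifold Z of Proposition 7.2. The relative Pontryagin number is multiplicative in covers, so
$$\delta(a')=n\,\delta(a)-3\sum_{\omega^n=1}\big(\sigma_\omega(Z)-\sigma(Z)\big)=n\,\delta(a)+O(1).$$
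The same argument applies to Y′_b, which is the cover of f_b⁻¹(0) defined by a. It also applies to the zero set of f′_a+f′_b, which is the cover of (f_a+f_b)⁻¹(0) defined by b. Hence
$$e_n=n\big(\delta(a+b)-\delta(a)-\delta(b)\big)+O(1).\tag{8}$$

Second, Y′_a and Y′_b meet in a single copy of S. A neighbourhood S×D² of this copy, with its framing and its two sheets, is independent of n. The class a′+b′ is dual to the oriented resolution of Y′_a∪Y′_b along S.

There is a cobordism V from Y′_a⊔Y′_b to this resolution, obtained from a product by attaching S×(a 2-dimensional 1-handle). The framing on ∂V extends as a product outside a piece that does not depend on n. So p₁(V,∂V) is independent of n. Moreover
$$|\sigma(V)|\le b_2(V,\,Y'_a\sqcup Y'_b)=b_1(S).$$
Thus e_n = p₁(V,∂V)−3σ(V) is bounded. Letting n → ∞ in (8) proves the lemma. ∎

By (7) and Lemmas 8.1–8.3, 3μ is a well-defined additive function on H¹(X;ℤ) modulo 48. So μ is a well-defined additive function modulo 16. This proves the general statement of Theorem C.

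Finally, take X = X_L, with the spin structure extending the one that S⁴ induces on the link exterior. Let a₁,…,a_m be the basis of H¹(X_L) dual to the meridians. Then μ(L) = μ(a₁+…+a_m).

Represent a_i by a map to ℝ/ℤ that is the projection on the i-th surgery piece S¹×D³ and a nonzero constant on the other surgery pieces. A regular zero set of this map is a capped-off Seifert hypersurface for K_i, with the spin structure induced from S⁴. So μ(a_i) = μ(K_i), and
$$\mu(L)=\mu(K_1)+\dots+\mu(K_m).\qquad∎$$
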